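\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Matrix completion for FIR filters]
{FIR wavelet filters, strong approximation, and the stable range
for unitary matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40; Secondary 19G38, 14F42, 11E25}

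\begin{abstract}
We study when a unit vector of $q$ trigonometric polynomials in $n$
variables is a column of a unitary matrix of trigonometric polynomials,
that is, when an FIR low-pass filter has a family of FIR high-pass
filters. For continuous filters it suffices that $2q-1>n$. We show that
FIR filters need about twice as many channels. Completion is always
possible if a power of two lies strictly between $n$ and $q$, and also if
$q\ge 5n/4+3$. On the other hand, for every $q\equiv 1 \pmod 4$ with
$q\ge5$ we construct an FIR low-pass filter in $q+1$ variables which has
not even one FIR high-pass filter. This determines the stable range up to
an additive constant in infinitely many dimensions. Both results rest on a
strong approximation theorem for paraunitary matrices.
\end{abstract}
\maketitle

Orthonormal wavelets on $\RR^n$ are usually built from a filter bank with
$q$ channels, where $q$ is the absolute value of the determinant of the
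dilation matrix. The low-pass filter is designed first, since it alone
determines the scaling function, and $q-1$ high-pass filters must then be
found to go with it. This second step is the matrix completion problem: a
unit vector of $q$ functions on $\TT^n$ is to be made a column of a unitary
matrix of functions of the same kind. For smooth functions Gr\"ochenig's
method \cite{Gr}, \cite[Theorem 5.15]{Wo} solves the problem when
$2q-1>n$. Packer and Rieffel \cite{PR} traced this inequality to
cancellation for vector bundles, proved the corresponding theorem for
continuous filters, and gave a counterexample with $n=5$ and $q=3$.

Compactly supported wavelets require finite impulse response (FIR) filters,
that is, trigonometric polynomials, and this case is left open in Section 3
of \cite{PR}. It is elementary when $q=2$, and for $n=1$ there is an
algorithm \cite{LLS}. If the matrix is only required to be invertible, the
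Quillen--Suslin theorem applies \cite{JM}, \cite{Pk}. But the analogue of
that theorem for positive definite forms is false \cite{Pa}, and vector
bundles on the torus give no way to remove denominators. A closely related
question is whether a strictly local projection has an orthonormal basis of
compactly supported Wannier functions; see \cite{Re} and \cite{SHR}. We
know of no published theorem which decides the unitary problem for a pair
$n\ge2$, $q\ge3$.

In this paper we show that the FIR problem has a stable range of its own,
and that it is not the topological one. In Section 4 we prove that every
polynomial unit vector can be completed if $n<2^k<q$ for some $k$, or if
$q\ge 5n/4+3$. In Section 5 we prove that completion can fail whenever
$q\equiv1\pmod 4$, $q\ge5$ and $n\ge q+1$. For $q=2^k+1\ge5$, then,
completion is always possible when $n\le q-2$ and can fail when $n\ge q+1$,
although continuous high-pass filters exist up to $n=2q-2$. Let $q(n)$ be
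the least integer such that completion in $n$ variables is always possible
for every $q\ge q(n)$. For $n\ge 6$ our results give
\[
 n-3\;\le\; q(n)\;\le\;\lceil 5n/4\rceil+3,
 \qquad
 n-1\;\le\; q(n)\;\le\; n+2\quad\text{if } n=2^k-1 .
\]
We do not prove that $q(n)-n$ is bounded for all $n$. Our filters have
complex coefficients, and we give no bounds for their degrees.

Section 1 fixes notation. Section 2 contains the main tool, a strong
approximation theorem for the group of special unitary polynomial matrices
in any number of variables. Its starting point is the fact that every
non-zero trigonometric polynomial divides a non-zero entry of some
$2\times2$ unitary polynomial matrix. Section 3 supplies the bounds on sums
of squares which are needed in Section 4. There we also use
$\Aone$-homotopy theory, in particular results of Asok, Hoyois and Wendt
\cite{AHW} and of Stavrova \cite{St}. The example in Section 5 depends only
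on Sections 1 and 2. Its obstruction is algebraic rather than topological,
and comes down to the fact that a conic without real points has odd
holomorphic Euler characteristic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{FIR filters and polynomial unit vectors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R=\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$, with the involution
$h\mapsto\bar h$ given by complex conjugation on $\TT^n$. Let $A$ be the
subring of real-valued elements, so that $R=A\otimes_\RR\CC$. The
substitution
\begin{equation}\label{eq:t}
 z_j=(1+it_j)/(1-it_j)
\end{equation}
identifies $\Spec A$ with the complement in $(\PP^1_\RR)^n$ of the divisors
$t_j^2=-1$.

For any commutative real algebra $B$ we put $B_\CC=B\otimes_\RR\CC$, and we
write $|v|^2=v^*v\in B$ for $v\in B_\CC^m$. We call $v$ a {\bf unit vector
over} $B$ if $|v|^2=1$. We let $\SU_m(B)$ be the group of
$g\in M_m(B_\CC)$ with $g^*g=1$ and $\det g=1$, and we let
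$\su_m(B)=\su(m)\otimes_\RR B$. The last standard basis vector of $\CC^q$
is denoted by $e$, and we identify $\SU_{q-1}$ with its stabilizer. A unit
vector $v\in R^q$ is {\bf completable} if $v=ge$ for some $g\in\SU_q(A)$.
(For $q\ge2$ the condition on the determinant is no restriction.)

Let $D$ be an integer dilation matrix with $|\det D|=q$, and let
$k_1,\dots,k_q$ represent $\mathbb Z^n/D\mathbb Z^n$. A function $m$ on
$\RR^n/\mathbb Z^n$ has a polyphase vector $v$, defined by
\[
 m(x)=q^{1/2}\sum_j e^{2\pi i k_j\cdot x}\,v_j(D^Tx).
\]
In the normalization of \cite{PR}, $m$ is a low-pass filter exactly when
$|v|^2=1$ and $v(0)=q^{-1/2}(1,\dots,1)^T$. The second condition can always
be arranged by a constant unitary matrix. A high-pass filter for $m$ is a
function whose polyphase vector is a unit vector orthogonal to $v$, and a
high-pass family consists of $q-1$ of these which are mutually orthogonal.
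So an FIR low-pass filter has an FIR high-pass family if and only if its
polyphase vector is completable.

We will remove denominators by working near their zeros. Given a
non-constant $f\in A$, let $\hat A$ be the $f$-adic completion of $A$,
which is a regular ring. A subscript $f$ means that $f$ is inverted. We
topologize $\hat A_f$ by taking the sets $f^j\hat A$ as basic neighborhoods
of $0$. Then $A_f$ is a dense subring, $\SU_m(\hat A)$ is open in
$\SU_m(\hat A_f)$, and
\begin{equation}\label{eq:int}
 A_f\cap\hat A=A .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Congruence subgroups and strong approximation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $m\ge2$ and $\Gamma=\SU_m(A)$. For $g\in R$ let $\Gamma(g)$ be the
normal subgroup of those $\gamma$ for which $\gamma-1\in gM_m(R)$. The
identity
\begin{equation}\label{eq:comm}
 UVU^{-1}V^{-1}-1=\big((U-1)(V-1)-(V-1)(U-1)\big)U^{-1}V^{-1}
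\end{equation}
shows that $[\Gamma(g),\Gamma(h)]\subset\Gamma(gh)$. Since $\Gamma$ has no
unipotent elements other than $1$, it is not evident that $\Gamma(g)$ is
non-trivial. Evaluation at a point $x\in(\CC^\times)^n$ maps $\Gamma$ to
$\mathrm{SL}_m(\CC)$.

\begin{proposition}\label{prop:flex}
If $g(x)\bar g(x)\ne0$, then the image of $\Gamma(g)$ under evaluation at
$x$ is Zariski dense in $\mathrm{SL}_m(\CC)$.
\end{proposition}

\begin{proof}
The Zariski closure of the image is normalized by the constant matrices
$\SU(m)$. So it is normal in $\mathrm{SL}_m(\CC)$, and it is the whole
group unless it is central. We may therefore take $m=2$. Call $g$
\emph{good} if $g(x)\bar g(x)\neq0$ and the image of $\Gamma(g)$ is not
central. Non-zero constants are good. Conjugates of good elements are good
because $\Gamma(\bar g)=\Gamma(g)$, and products of good elements are good
by \eqref{eq:comm}. We also have the following rule.

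\smallskip
$(*)$ \emph{Let $p\in A$ be good and let $g(x)\bar g(x)\ne0$. If some
$U\in\SU_2(A_p)$ is congruent to $1$ modulo $g$ and is not central at $x$,
then $g$ is good.}
\smallskip

Indeed, for large $j$ and $V\in\Gamma(p^j)$ the commutator of $U$ and $V$
lies in $\Gamma(g)$, by \eqref{eq:comm}. The matrices $V(x)$ are Zariski
dense, so one of these commutators is not central at $x$.

Since $\Gamma(g\bar g)\subset\Gamma(g)$, it suffices to show that every
$g\in A$ with $g(x)\neq0$ is good. We use induction on $n$, and for fixed
$n$ on the degree $d$ of $g$ in $z=z_n$. The case $d=0$ is covered by the
first induction. If $d>0$, write $g=h+\bar h$ with
$h=h_0+h_1z+\dots+h_dz^d$. After adding an imaginary constant to $h$ we may
assume that $h(x)$ and $\bar h(x)$ are non-zero and distinct. For a large
real number $\lambda$ set
\[
 a=\lambda-\lambda^{-1}h_d\bar h_0z^d,\qquad
 W=\begin{pmatrix}a&-\bar h\\ h&\bar a\end{pmatrix},\qquad
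 p=\det W=a\bar a+h\bar h .
\]
Then $a$, $\bar a$ and $p$ do not vanish at $x$. The terms in $z^{\pm d}$
cancel in $p$, so $p$ is good by induction.

Let $G\subset\SU_2(A_p)$ be generated by the constant diagonal matrices and
their conjugates by $W$. Modulo $h$ this group is upper triangular, so its
second derived subgroup is congruent to $1$ modulo $h$. All four entries of
$W(x)$ are non-zero. Hence the Zariski closure of $G(x)$ contains two tori
with no common eigenvector, and equals $\mathrm{SL}_2(\CC)$. The second
derived subgroup is then Zariski dense too, and $(*)$ shows that $h$ is
good. So $h\bar h$ is good. Finally, $\diag(-h/\bar h,-\bar h/h)$ is
congruent to $1$ modulo $g$, and it is not central at $x$ because
$h(x)\neq\pm\bar h(x)$. By $(*)$ again, $g$ is good.
\end{proof}

In particular, for every non-zero $g\in R$ there are $a,b\in R$ with
$b\ne0$ and $|a|^2+|gb|^2=1$. For the rest of this section we assume that
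$m\geq3$.

\begin{lemma}\label{lem:ad}
Every additive subgroup of $\su_m(A)$ which is stable under $\Ad\Gamma$ has
the form $\su(m)\otimes I$ for an ideal $I$ of $A$.
\end{lemma}

\begin{proof}
We show that the ring generated by $\Ad\Gamma$ consists of all $A$-linear
endomorphisms. By Burnside's theorem $\Ad\SU(m)$ spans
$E=\mathrm{End}_\RR\,\su(m)$ over $\RR$. Its tangent vectors span a
non-zero two-sided ideal of $E$, and so span $E$. Hence for large $l$ the
map $(k_1,\dots,k_l)\mapsto\sum\Ad k_j$ is a submersion somewhere, and
$\Ad\SU(m)$ generates $E$ as an additive group. Our ring is therefore
$E\otimes A_1$ for a subalgebra $A_1$ of $A$. Conjugation by
$\diag(z_j,\bar z_j,1,\dots,1)$ multiplies the $(1,3)$ entry by $z_j$. So
$A_1$ contains the real and imaginary parts of each $z_j$, and $A_1=A$.
\end{proof}

We will use the Malcev correspondence. If $\fu$ is a nilpotent Lie algebra
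over $\mathbb Q$, then the divisible subgroups of $\exp\fu$ are the
exponentials of the subalgebras, and the normal ones correspond to ideals.
A nilpotent group is divisible if it has a central series with divisible
quotients, and in particular if it is generated by divisible subgroups.

Fix a non-constant $f\in A$.

\begin{proposition}\label{prop:open}
There is an open subgroup $K$ of $\SU_m(\hat A)$ which lies in the closure
of $\Gamma(p)$ for every $p\in1+fA$.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subset A$ be the ideal generated by the real and imaginary
parts of the entries of $\gamma-1$, for $\gamma\in\Gamma(f)$. By
Proposition \ref{prop:flex} and the Nullstellensatz, $f^M\in\mathfrak a$
for some $M\geq 1$. Let $K$ consist of the matrices congruent to $1$ modulo
$f^M$.

Fix $l>M$, and let $N_p$ be the image of $\Gamma(fp)$ in $\SU_m(A/f^l)$.
The powers of $f$ define a central series of $N_p$. Its quotients are
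$\Ad\Gamma$-stable subgroups of $\su(m)\otimes f^jA/f^{j+1}A$, and so are
divisible by Lemma \ref{lem:ad}. Thus $\log N_p$ is an additive group. By
the same lemma it equals $\su(m)\otimes I_p/(f^l)$ for an ideal $I_p$.
Clearly $I_p\subset I_1$ and $\mathfrak a\subset I_1$.

Since $[\Gamma(p),\Gamma(f)]\subset\Gamma(fp)$, every $\gamma\in\Gamma(p)$
acts trivially on $\su(m)\otimes I_1/I_p$. So $I_1/I_p$ is annihilated by
the matrix entries of $\Ad\gamma-1$, as well as by $f^l$. These elements
have no common zero, by Proposition \ref{prop:flex}, because $p=1$ wherever
$f=0$. Hence $I_p=I_1\ni f^M$. This says that $N_p$ contains the image of
$K$, and $l$ was arbitrary.
\end{proof}

By a {\bf nil algebra} over $B$ we mean a $B$-Lie subalgebra
$\fu\subset\su_m(B)$ in which all matrix products of some fixed length
vanish. We write $[\fu,\fu]$ for the set of sums of brackets. As in the
classical proofs of strong approximation \cite[Chapter 7]{PlR}, we now pass
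from an open subgroup to unipotent elements.

\begin{theorem}\label{thm:sa}
Let $m\geq 3$. The closure of $\SU_m(A_f)$ in $\SU_m(\hat A_f)$ contains
$\exp[\fu,\fu]$ for every nil algebra $\fu$ over $\hat A_f$.
\end{theorem}

\begin{proof}
Denote the closure by $N$. We first show that $hKh^{-1}\subset N$ for every
unipotent $h\in\SU_m(\hat A_f)$. Write $h=(1-Y)(1+Y)^{-1}$ with $Y$
skew-Hermitian and nilpotent, so that $\det(1+Y)=1$. Let $Y'\in M_m(R_f)$
be skew-Hermitian and close to $Y$. By \eqref{eq:int},
$p=|\det(1+Y')|^2$ lies in $1+fA$. The matrix $h'=(1-Y')(1+Y')^{-1}$ is
unitary, and $ph'$ has entries in $R_f$. Hence
$h'\Gamma(p^2)h'^{-1}\subset\SU_m(A_f)$, and Proposition \ref{prop:open}
gives $h'Kh'^{-1}\subset N$. Now let $Y'$ tend to $Y$.

Consider the groups $\exp(\mathbb QY)$, $Y\in\fu$, which lie in $K$. Their
conjugates under $\exp\fu$ generate a divisible normal subgroup of
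$\exp\fu$ which lies in $N$. It equals $\exp\mathfrak h$ for an ideal
$\mathfrak h$ of $\fu$ over $\mathbb Q$. If $Y,Z\in\fu$, then
$f^jY\in\mathfrak h$ for large $j$, and so
$[Y,Z]=[f^jY,f^{-j}Z]\in\mathfrak h$.
\end{proof}

The nil algebras that we need come from Eichler transformations. Let
$|\epsilon|^2=0$, and for $u\perp\epsilon$ put
$Y(\epsilon,u)=\epsilon u^*-u\epsilon^*$. Direct calculation gives
\begin{align}
 [Y(\epsilon,u),Y(\epsilon,u')]&=(u'^*u-u^*u')\,\epsilon\epsilon^*,
 \label{eq:heis}\\
 [X,Y(\epsilon,u)]&=Y(\epsilon,Xu)
 \qquad\text{if } X^*=-X \text{ and } X\epsilon=0. \label{eq:act}
\end{align}
Since $i\epsilon\epsilon^*=Y(\epsilon,-i\epsilon/2)$, the matrices
$Y(\epsilon,u)$ for fixed $\epsilon$ form a nil algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of squares of rational functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S\subset A$ be the set of polynomials which are strictly positive on
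$\TT^n$, and put $A_S=S^{-1}A$ and $R_S=S^{-1}R$. An element of $R_S$ with
no zero on $\TT^n$ is invertible. Pfister's bound of $2^n$ squares
\cite[Chapter XI]{La} is too weak for our purposes. The following proof
combines Fej\'er--Riesz factorization with the idea of the norm principles
of Scharlau and Knebusch \cite[Chapter VII]{La}.

\begin{proposition}\label{prop:sos}
Every $f\in A_S$ which is strictly positive on $\TT^n$ equals $|y|^2$ for
some $y\in R_S^n$.
\end{proposition}

\begin{proof}
We may assume that $f\in S$. For $n=1$ this is the Fej\'er--Riesz theorem.
Let $n\ge2$, and let $B$ be the analogue of $A_S$ in the first $n-1$
variables. It suffices to find $x,y\in R_S$ and a strictly positive
$c\in B$ such that
\begin{equation}\label{eq:norm}
 |x|^2-f|y|^2=-c .
\end{equation}
For then $y$ is invertible, $f=|x/y|^2+c\,|1/y|^2$, and induction applies
to $c$.

With $t=t_n$ as in \eqref{eq:t}, write $f=F(t)/(1+t^2)^d$. Here $F\in B[t]$
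has degree $2d$, and its leading coefficient $f_0=f|_{z_n=-1}$ is strictly
positive. Let $W$ be the $B$-algebra obtained by adjoining a square root
$\rho$ of $f_0$ and the real and imaginary parts of the coefficients of a
monic polynomial $P$ of degree $d$, subject to $P\bar P=F/f_0$. It is a
finitely generated projective $B$-module, because multiplication of monic
polynomials is a finite flat map of affine spaces. The function
$p=\rho P(t)/(1-it)^d$ is a polynomial in $z_n$ over $W_\CC$, and
$p\bar p=f$.

Over each point of $\TT^{n-1}$ the fiber of $W$ has two real points $o_\pm$
at which $\rho=\pm\sqrt{f_0}$ and all roots of $P$ lie in the upper
half-plane. They are reduced, since $P$ and $\bar P$ are coprime there. Let
$\mu\in W$ be the imaginary part of the sum of the roots of $P$. Among all
complex points of the fiber, $o_\pm$ is the only one at which the real part
of $\mu\pm\rho$ is largest. So the idempotent $e_\pm$ belonging to $o_\pm$
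is the spectral projection for a simple eigenvalue, and it varies
continuously over $\TT^{n-1}$. We can thus choose $\lambda\in W$ uniformly
close to $1-2e_+$. The determinant of multiplication by $\lambda$ on $W$ is
then $-c$, where $c\in B$ is close to $1$.

Let $\mathcal Q=R_S\oplus R_Sj$ be the quaternion algebra over $A_S$ with
$j^2=f$ and $ja=\bar aj$. Make $M=W\otimes_BR_S$ a left $\mathcal Q$-module
by $jw=p\bar w$. It is projective, and $\lambda$ is an endomorphism of $M$
whose determinant over $R_S$ is $-c$. After extending scalars to continuous
functions, $M$ is the direct sum of the free module $\mathcal Q(e_++e_-)$
and a module on which $1-2e_+$ is the identity. Choose $M'$ so that
$M\oplus M'$ is free. Then $M\oplus M'\oplus\mathcal Q$ has a continuous
basis in which $(1-2e_+)\oplus1\oplus1$ has the matrix
$\diag(*,1,\dots,1)$.

A close approximation to this basis with coefficients in $\mathcal Q$ is
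again a basis, and in it the matrix of $\lambda\oplus1\oplus1$ is close to
$\diag(*,1,\dots,1)$. Elements of $\mathcal Q$ close to $1$ are invertible.
So elementary row and column operations make this matrix diagonal, without
changing its determinant over $R_S$. Right multiplication by $x+yj$ on
$\mathcal Q$ has determinant $|x|^2-f|y|^2$. Hence the product of the
diagonal entries solves \eqref{eq:norm}.
\end{proof}

The {\bf level} of a field is the least $s$ such that $-1$ is a sum of $s$
squares. By Pfister's theorems \cite{La} a finite level is a power of two.
Moreover, if $s'\geq s$ is a power of two, then the sum of $s'$ squares is
isometric to its negative.

Given a non-constant $f\in S$, choose $\lambda\in\RR$ with $\lambda f>1$ on
$\TT^n$, and put
\begin{equation}\label{eq:nbhd}
 A'=A\big[\omega,\ \omega^{-1}(1+\omega)^{-1}\big],\qquad
 \omega^2=1-\lambda f .
\end{equation}
This is a domain which is \'etale over $A$, and $A'/f=A/f$. The binomial
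series for $\omega$ gives a homomorphism $A'\to\hat A$.

\begin{lemma}\label{lem:level}
Let $\kappa$ be a residue field of $A'$, of transcendence degree $d$ over
$\RR$. Then the level of $\kappa$ is at most $\min(2n,\,4d+2)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sos}, $-1=(\lambda f-1)/\omega^2$ is a sum of $2n$
squares in the fraction field of $A'$. Isotropy passes from the fraction
field of a regular local ring to its residue field, through a chain of
discrete valuation rings. This gives the first bound. In particular, a
field has level at most $2n$ if it receives a homomorphism from $A$ which
kills an element of $S$.

Let $V$ be a smooth projective model of $\kappa$. It has no real points, so
the real sections of a very ample line bundle take every value at each
$x\in V(\CC)$. Choose general real sections $a_j,b_j$ for
$1\le j\le2d+1$. Since $V(\CC)$ has real dimension $2d$, there is no $x$ at
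which all of the $a_j(x)\overline{b_j(x)}$ are real. So the closure of the
image of the rational map $(t_j)=(a_j/b_j)$ has no real points in
$(\PP^1)^{2d+1}$. If some $t_j^2=-1$, the level is $1$. Otherwise the
$t_j$ define a homomorphism to $\kappa$ from the ring $A$ in $2d+1$
variables, and the sum of the squares of generators of its kernel is
strictly positive. This gives the second bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{When FIR high-pass families exist}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:pos}
Suppose that either
\begin{enumerate}
\item[(a)] $n<2^k<q$ for some integer $k$, or
\item[(b)] $q\ge 5n/4+3$.
\end{enumerate}
Then every unit vector of $q$ trigonometric polynomials in $n$ variables is
completable. Thus, for any $n\times n$ dilation matrix of determinant
$\pm q$, every FIR low-pass filter has an FIR high-pass family.
\end{theorem}

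The case $n=1$ is known \cite{LLS}, so we assume that $n\ge2$. Put $r=q-1$,
and let $s_0$ be the power of two with $n<s_0\le2n$. Then $s_0\geq4$, and
(a) says that $s_0<q$. Under either hypothesis we have $r\ge n+1$ and
$r\ge s_0/2+2$.

The plan is to complete $v$ with a denominator $f\in S$, and then to cancel
the poles by an element of $\SU_r(A_f)$. In the next three lemmas $f\in S$
is any non-constant element, $A'$ is as in \eqref{eq:nbhd}, and $B=A'_f$.

\begin{lemma}\label{lem:iso}
Over each local ring of $A'$ the standard Hermitian form of rank $r$
contains two orthogonal hyperbolic planes.
\end{lemma}

\begin{proof}
The fraction field has level at most $2n<2s_0$, hence at most $s_0$. Over a
field, a Hermitian form is determined by its underlying quadratic form. So
there the standard form is isometric to the constant form of signature
$(r-s_0/2,\,s_0/2)$. By the theorem of Ojanguren and Panin \cite{OP}, the
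two forms are then isometric over each local ring.
\end{proof}

The next proof follows the pattern of Quillen's patching argument
\cite{Qu}.

\begin{lemma}\label{lem:path}
If $\phi\in\SU_r(B[t])$ and $\phi(0)=1$, then the image of $\phi(1)$ in
$\SU_r(\hat A_f)$ lies in the closure $N$ of $\SU_r(A_f)$.
\end{lemma}

\begin{proof}
The elements $a\in B$ such that $\phi(x+ay)\phi(x)^{-1}$ maps into $N$ for
all $x,y\in B$ form an ideal. It suffices to show that this ideal lies in
no maximal ideal $\mathfrak m$. Let $O=B_{\mathfrak m}$, and let
$(\epsilon,\epsilon')$ and $(\eta,\eta')$ be orthogonal hyperbolic pairs
over $O$.

By \cite[Theorem 1.1]{St}, the non-stable $K_1$ of a reductive group of
isotropic rank at least $2$, over a regular ring containing a field, does
not change when a variable is adjoined. As $\phi(0)=1$, this says that over
$O[t]$ the matrix $\phi$ is a product of elements $\exp Y(\epsilon,u)$ and
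$\exp Y(\epsilon',u)$.

Let $\fu$ be the nil algebra of the matrices which lower the flag
\[
 0\subset\langle\epsilon\rangle\subset\langle\epsilon,\eta\rangle\subset
 \langle\epsilon,\eta\rangle^\perp\subset\langle\epsilon\rangle^\perp
 \subset O_\CC^r .
\]
Apply \eqref{eq:act} with $u\in O_\CC\eta'$ and $X=Y(\eta,u')$, where
either $u'=i\eta$ or $u'\perp\epsilon,\eta,\eta'$. The vectors $Xu$ span
$\langle\epsilon,\eta\rangle^\perp$. So $[\fu,\fu]$ contains
$Y(\epsilon,u)$ for all $u\perp\epsilon,\eta$. We may interchange $\eta$
with $\eta'$, and $\epsilon$ with $\epsilon'$. Since
$\langle\epsilon\rangle^\perp=\langle\epsilon,\eta\rangle^\perp+
\langle\epsilon,\eta'\rangle^\perp$, it follows from \eqref{eq:heis} that
\[
 \phi(t)=\prod_j\exp Y_j(t),\qquad Y_j\in[\fu_j,\fu_j][t],
\]
for certain nil algebras $\fu_j$ over $O$.

Let $x$ and $y$ be variables. Put $g_j=\prod_{l<j}\exp Y_l(x)$ and
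$\mathfrak v_j=g_j\fu_j[x]g_j^{-1}$. Then
\[
 \phi(x+y)\phi(x)^{-1}
 =\prod_jg_j\exp(Y_j(x+y))\exp(-Y_j(x))g_j^{-1}=\prod_j\exp Z_j(y),
\]
where $Z_j\in y\,[\mathfrak v_j,\mathfrak v_j][y]$. Let
$\mathfrak v_j'=\mathfrak v_j\cap\su_r(B[x])$. Clearing denominators, we
find $a\in B\setminus\mathfrak m$ such that all coefficients of each
$Z_j(ay)$ lie in $[\mathfrak v_j',\mathfrak v_j']$. Now give $x$ and $y$
values in $B$. The image of $\mathfrak v_j'$ spans a nil algebra over
$\hat A_f$, so each factor $\exp Z_j(ay)$ maps into $N$ by Theorem
\ref{thm:sa}. Thus $a$ belongs to our ideal.
\end{proof}

Let $Q$ be the real affine quadric of unit vectors of length $q$, with base
point $e$. For a real scheme $X$ and a real algebra $C$, let $\Sing X(C)$
be the simplicial set whose $j$-simplices are the points of $X$ over
$C[x_0,\dots,x_j]/(\sum x_l-1)$.

By Lemma \ref{lem:iso}, $\SU_r$ and $\SU_q$ are Zariski locally isotropic
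over $A'$. For such groups, over a regular ring $C$ containing a field,
every Nisnevich locally trivial torsor on an affine space over $C$ comes
from $C$. This is a theorem of Stavrova; we use it in the form
\cite[Theorem 1.5]{Ce}. The $\SU_r$-torsor $\SU_q\to Q$ is Nisnevich
locally trivial, by Witt's theorem. For smooth $A'$-algebras $C$ there are
two consequences.
\begin{enumerate}
\item[(i)] A simplex of $\Sing Q(C)$ lifts to the simplicial group
$\Sing\SU_q(C)$ as soon as one of its vertices does. So
$\Sing\SU_q(C)\to\Sing Q(C)$ is a principal fibration, with group
$\Sing\SU_r(C)$, onto a union of components.
\item[(ii)] By \cite[Theorem 2.4.2]{AHW}, $\Sing Q(C)$ is weakly equivalent
to the space of maps from $\Spec C$ to $Q$ in $\Aone$-homotopy theory. This
space is the same over $A'$ as over $\RR$, since $A'$ is smooth.
\end{enumerate}

\begin{lemma}\label{lem:conn}
The space $\Sing Q(B)$ is connected, and so is the homotopy fiber of
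$\Sing Q(A')\to\Sing Q(B)$ over $e$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of a point of codimension $c$ in
$\Spec A'$, and let $s$ be its level, so that $s\le s_0$. We claim that
over $\kappa$ the sum of $2q$ squares splits into $j>c$ hyperbolic planes
and a form which represents $1$. In case (a) take $j=s_0$. Suppose that (b)
holds and (a) does not. Let $\delta$ be the distance from $q$ to
$s\mathbb Z$. The Witt index is at least $q-\delta$, so we can take
$j=q-\delta-1$. If $s\le n$, then $\delta-s/4\le s/4\le n/4$. Otherwise
$s=s_0\ge q$, and $\delta-s/4\le 3s/4-q\le n/4$. Lemma \ref{lem:level}
gives $c\le n-s/4+1/2$. Hence $j-c\ge q-5n/4-3/2>0$, as claimed.

By \cite{ADO}, if a hypersurface $\{h=0\}$ is smooth and has a rational
point, then $\{xy=h\}$ is $\Aone$-equivalent to $\PP^1\wedge\{h=0\}$. So
$Q_\kappa$ is a $j$-fold $\PP^1$-suspension. By Morel's connectivity
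theorem it is $(j-1)$-connected, and therefore
\begin{equation}\label{eq:van}
 [(\PP^1)^{\wedge c},Q]_\kappa=*
\end{equation}
(see \cite[Theorems 6.38 and 6.13]{Mo}). The brackets denote pointed
$\Aone$-homotopy classes.

Let $X$ be open in $\Spec A'$. We show by Noetherian induction that
$[X/(X\setminus Z),Q]=*$ for every closed $Z\subset X$. Let $\alpha$ be an
element of this set. Let $Z_0$ be a smooth irreducible open subset of $Z$
with trivial normal bundle, of codimension $c$ and with function field
$\kappa$, and put $Z'=Z\setminus Z_0$. Homotopy purity \cite{MV} gives a
cofiber sequence
\[
 (\PP^1)^{\wedge c}\wedge (Z_0)_+\longrightarrow X/(X\setminus Z)
 \longrightarrow X/(X\setminus Z').
\]
As $Z_0$ shrinks, the sets $[(\PP^1)^{\wedge c}\wedge(Z_0)_+,Q]$ have
\eqref{eq:van} as their direct limit. So for $Z_0$ small enough $\alpha$
comes from $X/(X\setminus Z')$, and it is trivial by induction. In view of
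(ii), the lemma follows on taking first $X=Z=\Spec B$, and then
$X=\Spec A'$ and $Z=\{f=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $v\in R^q$ be a unit vector, and let $b\in R^r$ consist of its first
$r$ entries. Since $n+1<2q-1$, after applying a constant unitary matrix we
may assume that $b$ has no zero on $\TT^n$. By Proposition \ref{prop:sos},
and since $r>n$, there are $y\in R_S^r$ with $|y|^2=|b|^2$ and a constant
unit vector $u\in\CC^r$ orthogonal to $y$. Since $n<2r-1$, after applying a
general element of $\mathrm U(r)$ to $y$ and $u$ we may assume that
$d=y-b$ has no zero on $\TT^n$. Then $d^*y$ has real part $|d|^2/2$, and
$1-dd^*/(d^*y)$ is a unitary matrix over $R_S$ which takes $y$ to $b$. It
takes $u$ to a unit vector $w$ orthogonal to both $v$ and $e$.

Put $y_1=(v-w)/\sqrt2$ and $y_2=(e-w)/\sqrt2$, and set
\[
 g=(1-2y_1y_1^*)(1-2y_2y_2^*).
\]
Then $ge=v$. Choose a non-constant $f\in S$ such that $w$ has entries in
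$R_f$, so that $g\in\SU_q(A_f)$, and form $A'$ and $B$ for this $f$.

By Lemma \ref{lem:conn}, the unit vectors $y_1$ and $y_2$ lie in the same
component of $\Sing Q(B)$. Hence $g$ lies in the identity component of
$\Sing\SU_q(B)$, and there is $g_t\in\SU_q(B[t])$ with $g_0=1$ and $g_1=g$.
The vector $v$ and the path $g_te$ form a point of the homotopy fiber in
Lemma \ref{lem:conn}. That fiber is connected. So $g_te$ is homotopic, with
fixed ends, to the image of a path from $e$ to $v$ in $\Sing Q(A')$. Using
(i), lift the latter path to $h_t\in\SU_q(A'[t])$ with $h_0=1$. Lifts of
homotopic paths end in the same component of the fiber. Thus
$g^{-1}h_1=\phi(1)$ for some $\phi\in\SU_r(B[t])$ with $\phi(0)=1$.

By Lemma \ref{lem:path} there is $\gamma\in\SU_r(A_f)$ such that
$\gamma^{-1}g^{-1}h_1\in\SU_r(\hat A)$. Then $g\gamma$ lies in both
$\SU_q(A_f)$ and $\SU_q(\hat A)$. By \eqref{eq:int} it lies in $\SU_q(A)$,
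and $g\gamma e=v$.
\end{proof}

Under either hypothesis, then, every compactly supported orthonormal
scaling function has $q-1$ compactly supported orthonormal wavelets. Both
hypotheses persist when $q$ increases, so we can also treat one column at a
time. A polynomial matrix with orthonormal columns can be completed
whenever the number of missing columns is $q-1$ for a $q$ as in the
theorem. This is the statement needed when there are several scaling
functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An FIR low-pass filter with no FIR high-pass filter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:neg}
Let $q\ge5$ with $q\equiv1\pmod4$, and let $n\ge q+1$. Then there is a unit
vector $v\in R^q$ which is orthogonal to no unit vector in $R^q$.
\end{theorem}

Extra variables can be set equal to $1$, so we take $n=q+1$. Put $r=q-1$,
which is a multiple of $4$, and $z=z_n$. Let $A_0\subset R_0$ be the
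analogues of $A\subset R$ in the first $r+1$ variables. We describe in turn
an invariant, a curve, and the vector $v$.

A finitely generated $A$-module $M$ extends to a coherent sheaf on
$(\PP^1_\RR)^n$. Let $\chi(M)\in\mathbb Z/2$ be the Euler characteristic of
such an extension, computed with real dimensions. The divisors $t_j^2=-1$
are schemes over $\CC$, so sheaves supported on them have even Euler
characteristic. Hence $\chi$ is well defined and is additive in exact
sequences. Sheaves on $(\PP^1_\CC)^n$ also have even Euler characteristic,
so
\begin{equation}\label{eq:cx}
 \chi(M)=0\quad\text{if $M$ has an endomorphism $J$ with $J^2=-1$.}
\end{equation}
We define $\chi$ in the same way for any number of variables. By the
K\"unneth formula it is multiplicative for external tensor products.

Map the conic $x_1^2+x_2^2+x_3^2=0$ to $(\PP^1_\RR)^{r+1}$ by
\[
 t_1=x_2/x_1,\quad t_2=x_3/x_2,\quad t_3=x_1/x_3,\quad t_j=0\ \ (j>3).
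\]
This is a closed embedding. Indeed, the preimage of the open set
$\{t_1\ne\infty,\ t_3\ne0\}$ is the chart $x_1\neq0$, with coordinates
$t_1$ and $1/t_3$, and the other two charts are similar. The part of the
conic lying in $\Spec A_0$ is the affine curve $x_1x_2x_3\ne0$. Let
$I\subset A_0$ be its ideal. The conic has genus $0$, so
\begin{equation}\label{eq:conic}
 \chi(A_0/I)=1 .
\end{equation}

Any closed point generates the Picard group of the projective conic, so
$A_0/I$ is a principal ideal domain. Thus $I/I^2$ is free, with a basis
given by some $\xi_1,\dots,\xi_r\in I$. By Nakayama's lemma there is
$a\in 1+I$ such that $aI\subset(\xi_1,\dots,\xi_r)$. Choose
$\beta_0\in R_0$ which restricts to $(x_1+ix_2)/x_3$ on the curve, and set
\[
 f=1+a^2|\beta_0|^2 .
\]
Then $f\in I$, and $a$ is invertible modulo $f$. Let $\hat A_0$ and
$\hat A$ be the $f$-adic completions, and let $C_0=(\hat A_0)_f$ and
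$C=\hat A_f$. The $\xi_j$ generate $I\hat A_0$, and their Koszul complex
over $\hat A_0$ is a resolution of $A_0/I$. Since $f\in I$, there are
$\eta_j\in C_0$ with $\sum\xi_j\eta_j=1$.

The element $\beta=a\beta_0(1-f)^{-1/2}$ of $(\hat A_0)_\CC$ satisfies
$|\beta|^2=-1$. So the quaternions split over $\hat A_0$, and the sum of
four squares is hyperbolic there. Fix an $\hat A_0$-linear isometry of
$((\hat A_0)_\CC^r,|\cdot|^2)$ with $(\hat A_0^{2r},\sum x_jy_j)$. Let
$b\in(C_0)_\CC^r$ be the unit vector with coordinates $(\xi,\eta)$. We also
regard $b$ as a vector of length $q$ orthogonal to $e$.

\begin{lemma}\label{lem:approx}
There are unit vectors $b'\in(R_0)_f^q$ arbitrarily close to $b$.
\end{lemma}

\begin{proof}
Let $e_1=(e-ib)/\sqrt2$ and $e_2=(e+ib)/\sqrt2$. These are orthonormal, and
$\epsilon_\pm=e_1\pm\beta e_2$ are isotropic. Put
$Y_\pm=\frac i2\epsilon_\pm\epsilon_\pm^*$. The orthogonal complement of
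$e_1$ and $e_2$ is unimodular of positive rank, so its inner products
generate the unit ideal. By \eqref{eq:heis} and Theorem \ref{thm:sa}, the
matrices $\exp Y_\pm=1+Y_\pm$ lie in the closure of $\SU_q((A_0)_f)$.

In the basis $e_1,e_2$ of their span we have $Y_++Y_-=\diag(i,-i)$, and so
$Y_+Y_-+Y_-Y_+=-1$. On this span, therefore,
\[
 (1+Y_+)(1+Y_-)(1+Y_+)=\diag(i,-i),
\]
which takes $e$ to $b$. Approximate the product on the left by
$\gamma\in\SU_q((A_0)_f)$, and put $b'=\gamma e$.
\end{proof}

For a unit vector $u$ let $\sigma(u)$ be the unitary matrix
$1+(z-1)uu^*$. Take $b'$ so close to $b$ that
$h=\sigma(b')\sigma(b)^{-1}$ has entries in $\hat A_\CC$. Our example is
\[
 v=\sigma(b')e .
\]
Since $\sigma(b)e=e$, we also have $v=he$. By \eqref{eq:int}, $v$ is a unit
vector in $R^q$.

To study $v$ we use spinors. The use of algebraic $K$-theory to restrict
polynomial maps from tori to spheres goes back to Loday \cite{Lo}. The real
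dimension of $\CC^r$ is divisible by $8$. So its real Clifford algebra is
$\mathrm{End}(\Delta)$ for a graded real vector space
$\Delta=\Delta^+\oplus\Delta^-$ of dimension $2^r$. We write $c(u)$ for
Clifford multiplication, with $c(u)^2=|u|^2$. For a unit vector $u$ over
any real algebra, $J_u=c(iu)c(u)$ preserves the grading, anticommutes with
$c(u)$, and satisfies $J_u^2=-1$. Put $\Delta_0=\Delta\otimes\hat A_0$ and
$\hat\Delta=\Delta\otimes\hat A$.

A {\bf lattice} in a finitely generated $C$-module is a finitely generated
$\hat A$-submodule which spans it. Given two lattices, choose $j$ with
$f^jL\subset L'$ and define
\[
 [L:L']=\chi(L/f^jL)+\chi(L'/f^jL)\in\mathbb Z/2 .
\]
Both quotients are finitely generated over $A$. This index is independent
of $j$, is invariant under isomorphisms, is additive in exact sequences,
and satisfies $[L:L'']=[L:L']+[L':L'']$. By \eqref{eq:cx} it vanishes when
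$L$ and $L'$ are stable under the same $J$ with $J^2=-1$. We use the same
notation over $\hat A_0$.

\begin{lemma}\label{lem:koszul}
There is a $J_b$-stable lattice $V_0$ in $\Delta\otimes C_0$ such that
$[\Delta_0:V_0]=1$.
\end{lemma}

\begin{proof}
Let $V^+=\Delta_0^++J_b\Delta_0^+$ and $V_0=V^+\oplus c(b)V^+$. This
lattice is $J_b$-stable, and
\[
 [\Delta_0:V_0]=2[\Delta_0^+:V^+]+[\Delta_0^-:c(b)\Delta_0^+]
 =[\Delta_0^-:c(b)\Delta_0^+].
\]
We compute the last index in hyperbolic coordinates. The Clifford algebra
is also $\mathrm{End}(\Lambda^*\hat A_0^r)$. By Morita theory, $\Delta_0$
is isomorphic to $K=\mathcal L\otimes\Lambda^*\hat A_0^r$ for an invertible
module $\mathcal L$. The gradings agree up to a shift on each connected
component. Such a shift does not affect the index, because $c(b)^2=1$.

On $K_f$ we have $c(b)=d+d'$, where $d$ is contraction with $\xi$ and $d'$
is exterior multiplication by $\eta$. Here $d^2=d'^2=0$ and $dd'+d'd=1$.
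Let $B_j=dK_{j+1}$ and $K'_j=B_j\oplus d'B_{j-1}$. Then $K_j'$ is a lattice
in $(K_j)_f$, and $c(b)$ carries $K'_{\mathrm{even}}$ onto
$K'_{\mathrm{odd}}$. So our index equals $\sum_j[K_j:K_j']$. The lattices
$K_j$ and $K_j'$ have the same image under $d$, and they meet the kernel of
$d$ in the cycles and the boundaries respectively. Hence
$[K_j:K'_j]=\chi(H_j(K,d))$. The only non-zero homology module is
$\mathcal L/I\mathcal L\cong A_0/I$, and \eqref{eq:conic} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $\ell$ be the tautological line bundle $\mathcal O(-1)$ on the last
factor $\PP^1$. Its local generators are pairs $(x,y)$ with
$z=(x+iy)/(x-iy)$, and on $\Spec A$ the element $x^2+y^2$ is invertible.
Define an isomorphism
\[
 \Theta:\ \ell\otimes(\Delta\otimes C)\longrightarrow\Delta\otimes C,
 \qquad \Theta((x,y)\otimes\psi)=(x+yJ_b)\psi .
\]
If $u\perp b$, then $J_b$ commutes with $c(u)$. If $u$ is a complex
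multiple of $b$, then $J_bc(u)=c(iu)=-c(u)J_b$. It follows that
\begin{equation}\label{eq:spin}
 \Theta\,c(u)\,\Theta^{-1}=c(\sigma(b)u)\qquad\text{for all }u\in C_\CC^r .
\end{equation}
We compute $\nu=[\hat\Delta:\Theta(\ell\otimes\hat\Delta)]$ in two ways.

The ring $\hat A$ is flat over $\hat A_0$. Let
$V=V_0\otimes_{\hat A_0}\hat A$, with $V_0$ as in Lemma \ref{lem:koszul}.
Since $V$ is $J_b$-stable, $\Theta(\ell\otimes V)=V$. By the K\"unneth
formula,
\[
 \nu=[\hat\Delta:V]+[\ell\otimes V:\ell\otimes\hat\Delta]
 =\big(\chi(\mathcal O_{\PP^1})+\chi(\mathcal O_{\PP^1}(-1))\big)\,
 [\Delta_0:V_0]=1 .
\]

Now suppose that $w\in R^q$ is a unit vector orthogonal to $v$. Then
$w_1=\sigma(b')^{-1}w$ is a unit vector over $A_f$, and
$w_2=\sigma(b)w_1=h^{-1}w$ is a unit vector over $\hat A$. Both are
orthogonal to $e$, so both may be regarded as vectors of length $r$. Let
$\Delta_A=\Delta\otimes A$ and $L=\Delta_A+J_{w_1}\Delta_A$. By
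\eqref{eq:spin} the lattice $\Theta(\ell\otimes L\otimes\hat A)$ is stable
under $J_{w_2}$. So is $\hat\Delta$, and hence their index is $0$.
Therefore
\[
 \nu=\chi(\ell\otimes(L/\Delta_A))
 =\chi(\ell\otimes L)+\chi(\ell\otimes\Delta_A).
\]
The first term on the right vanishes by \eqref{eq:cx}, because $L$ is
stable under $J_{w_1}$. The second vanishes because $\dim\Delta$ is even.
So $\nu=0$, which is a contradiction.
\end{proof}

It remains to pass from unit vectors to scaling functions. For this one
needs Cohen's condition. A filter $m$ satisfies it if there is a compact
neighborhood $E$ of $0$, congruent to the unit cube modulo $\mathbb Z^n$,
such that $m$ has no zero on $\bigcup_{j\ge1}(D^T)^{-j}E$. This union is
compact, so the condition survives small uniform perturbations.

\begin{corollary}
Let $q\equiv1\pmod4$ and $q+1\le n\le2q-2$, and let $D$ be any $n\times n$
integer dilation matrix with $|\det D|=q$. Then the FIR low-pass filters
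which have no FIR high-pass filter are uniformly dense among all continuous
low-pass filters for $D$. Moreover, $D$ has a compactly supported
orthonormal scaling function whose wavelet space contains no compactly
supported function with orthonormal integer translates.
\end{corollary}

\begin{proof}
We adapt the proof that polynomial loops are dense in a loop group
\cite[Section 3.5]{PS}. Let $\bar\Gamma$ be the uniform closure of
$\Gamma=\SU_q(A)$. Consider the continuous maps $Y:\TT^n\to\su(q)$ such
that $\exp(tY)\in\bar\Gamma$ for all real $t$. By the Lie product formula
they form a closed vector space. It contains the constants and is stable
under $\Ad\Gamma$. By Lemma \ref{lem:ad} it contains $\su_q(A)$, and hence
every $Y$. So $\bar\Gamma$ contains the identity component of
$C(\TT^n,\SU(q))$. That component acts transitively on the continuous unit
vectors, since they are all homotopic when $n<2q-1$. Thus, for $v$ as in
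Theorem \ref{thm:neg}, the orbit $\Gamma v$ is dense. A constant unitary
matrix close to $1$ restores the value at $0$, and this proves the first
statement.

By Bownik's theorem \cite{Bo}, $D$ has a regular multiresolution analysis,
and its low-pass filter satisfies Cohen's condition. Choose a nearby FIR
filter $m$ as in the first statement. By Cohen's theorem (see \cite{Bo},
\cite{Wo}), $m$ has a compactly supported orthonormal scaling function
$\varphi$. A compactly supported function in the wavelet space has only
finitely many non-zero inner products with the functions $\varphi(Dx-k)$.
If its translates were orthonormal, these inner products would give an FIR
high-pass filter for $m$.
\end{proof}

All of the filters in the corollary have infinitely differentiable
high-pass families, by \cite[Theorem 3.1]{PR}, because $2q-1>n$.

\end{document}
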